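\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\SW}{\mathit{sw}}
\newcommand{\NW}{\mathit{nw}}
\newcommand{\NE}{\mathit{ne}}
\newcommand{\SE}{\mathit{se}}
\newcommand{\Wu}{W^{\uparrow}}
\newcommand{\Wd}{W^{\downarrow}}
\newcommand{\Eu}{E^{\uparrow}}
\newcommand{\Ed}{E^{\downarrow}}
\newcommand{\Nr}{N^{\rightarrow}}
\newcommand{\Sr}{S^{\rightarrow}}
\newcommand{\arc}{\operatorname{arc}}

\title{The Tight Spanning Ratio of Quadrilateral Delaunay Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case spanning ratio of a generalized Delaunay graph is known exactly when the empty shape is a triangle, a parallelogram, or a regular hexagon. We determine it, in closed form, for every convex quadrilateral. The formula contains a correction that vanishes for parallelograms but is already needed for trapezoids. The same bound holds in the presence of line segment constraints. For rectangles of aspect ratio $A$, this lowers the upper bound in the constrained setting from $\sqrt2(2A+1)$ to the tight value $\sqrt2\sqrt{1+A^2+A\sqrt{A^2+1}}$, as conjectured by Bose, De Carufel and van Renssen.
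\end{abstract}

\section{Introduction}

Consider a graph drawn on a finite set of points in the plane, with straight edges weighted by their length. Its \emph{spanning ratio} is the largest factor by which the shortest path between two points exceeds their Euclidean distance. Graphs for which this factor is bounded are called \emph{spanners}; see Narasimhan and Smid~\cite{NS} for background.

The classical plane spanner is the Delaunay triangulation, which joins two points when some disk through them has no point inside. Its worst-case spanning ratio is still unknown. The upper bound went from $5.09$~\cite{DFS} to $2.42$~\cite{KG} and $1.998$~\cite{Xia}, and a recent computer-assisted proof of Mo, Cheng and Ding~\cite{MCD} gives $1.5949$. A lower bound above $\pi/2$ was found by Bose~\etal~\cite{BDLSV} and raised to $1.5932$ by Xia and Zhang~\cite{XZ}.

Replacing the disk by another convex shape gives a \emph{generalized Delaunay graph}, which is again a plane spanner~\cite{BCCS}. Exact ratios are known for few shapes. The ratio is $2$ for the equilateral triangle~\cite{C89} and for the regular hexagon~\cite{PDT}. For a triangle with smallest angle $\theta$ it is $1/\sin(\theta/2)$~\cite{LM,BCS}. For the square, Bonichon~\etal~\cite{BGHP} improved Chew's bound of $\sqrt{10}$~\cite{C86} to the tight value $\sqrt{4+2\sqrt2}$. Van Renssen, Sha, Sun and Wong~\cite{RSSW} extended this to rectangles of aspect ratio $A$, where the ratio is $\sqrt2\sqrt{1+A^2+A\sqrt{A^2+1}}$, and Bose, De Carufel and Njoo~\cite{BCN} extended it further to parallelograms. These three formulas can all be written as $1/\sin(\varphi/2)$, where $\varphi$ is the smallest angle between a side and a diagonal.

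Less is known when the input includes \emph{constraints}, that is, segments which edges may not cross. Bose, De Carufel and van Renssen~\cite{BCR} proved an upper bound of $\sqrt2(2A+1)$ for rectangles in this setting. They also gave the lower bound matched in~\cite{RSSW}, and conjectured that it is tight even with constraints.

We settle the problem for every convex quadrilateral $Q$, with or without constraints. Number the corners $c_1,c_2,c_3,c_4$ around $Q$, in either direction, so that the interior angles satisfy $\angle c_1+\angle c_4\le\pi$. Put
\[
D=|c_1c_3|,\qquad \varphi=\angle c_1c_3c_4,\qquad \delta=\pi-\angle c_1-\angle c_4,\qquad t=\tfrac12\bigl(|c_1c_2|+|c_2c_3|-D\bigr),
\]
\begin{equation}\label{eq:kappa}
\kappa=\frac{D(1+\cos\varphi)+t(1-\cos\delta)}{D\sin\varphi-t\sin\delta}.
\end{equation}
Let $K$ be the largest of these at most eight values of $\kappa$ and of $\cot(\theta/2)$, where $\theta$ is the smallest angle of $Q$. We show that the worst-case spanning ratio is exactly $\sqrt{1+K^2}$ (Theorem~\ref{thm:main}). For parallelograms we have $\delta=0$, so we recover the results of~\cite{BGHP,RSSW,BCN} and prove the conjecture of~\cite{BCR}. For other quadrilaterals, the terms containing $t$ can make the ratio strictly larger than the familiar expression $1/\sin(\varphi/2)$.

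Like~\cite{C86,BGHP,RSSW,BCN}, we follow the triangles that a segment $uv$ crosses. We measure paths along boundary arcs and crossing edges, as Xia does~\cite{Xia}, and we move the empty shape continuously, as in~\cite{PDT,MCD}. Lemma~\ref{lem:east} descends from the potential of Bonichon~\etal~\cite{BGHP}, but it compares a whole sequence of triangles with one copy of $Q$ instead of averaging two paths. The other new ingredient is a system of up to four linear bounds that we maintain along $uv$. It replaces the induction on pairs of vertices in~\cite{BGHP,RSSW,BCN}, and this is what allows constraints.

\section{Preliminaries}

Fix a convex quadrilateral $Q$ with all angles smaller than $\pi$. A \emph{homothet} is a translate of a positive multiple of $Q$. Let $P$ be a finite set of \emph{vertices}, and fix a possibly empty set of non-crossing segments between vertices, the constraints. Two points \emph{see} each other if the segment between them does not properly cross a constraint. As in~\cite{BCR}, the Delaunay graph joins two vertices $p,q$ that see each other if some homothet has them on its boundary and has no vertex visible to both in its interior. A constraint need not be an edge; adding the constraints as edges only shortens paths. We write $d(p,q)$ for the distance in this graph. The spanning ratio is the maximum of $d(u,v)/|uv|$ over pairs of vertices that see each other.

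We assume general position: no three vertices are collinear, no two lie on a line parallel to a side or diagonal of $Q$, and no four lie on the boundary of a homothet. The graph is then plane~\cite{BCCS,BCR}. For Theorem~\ref{thm:main}, only the first assumption matters, and only when there are constraints. Indeed, the homothet of an edge $pq$ can be shrunk within itself to size $O(|pq|)$, so an edge that is present after arbitrarily small perturbations is also present in the limit.

We call the sides of a homothet $W,N,E,S$ in clockwise order, and its corners $\SW,\NW,\NE,\SE$ accordingly (Figure~\ref{fig}). The directions from $\SW$ to $\NW$, from $\NW$ to $\NE$, from $\NE$ to $\SE$ and from $\SW$ to $\SE$ are denoted by $\Wu,\Nr,\Ed$ and $\Sr$. The directions $\Wd$ and $\Eu$ are opposite to $\Wu$ and $\Ed$.

For a side $X$, let $n_X$ be a linear function that is constant along $X$ and increases outwards, and let $n_X(C)$ be its value on side $X$ of a homothet $C$. The four affine functions $n_X(Q)-n_X(\cdot)$ are linearly dependent. Evaluating a dependence at the corners shows that its coefficients alternate in sign. We can therefore scale the $n_X$ so that
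\begin{equation}\label{eq:rel}
n_W+n_E=n_N+n_S
\end{equation}
holds on all points and all homothets. Conversely, the homothets form a three-parameter family, so four values satisfying~\eqref{eq:rel} describe a homothet whenever the four half-planes have more than one point in common.

Two vertices $h,l$ on the boundary of a homothet $C$ split it into two \emph{caps}. The \emph{arc} of a cap $F$ is its part of the boundary of $C$, and $\arc(F)$ is the length of this arc. Call one cap the \emph{front} and the other the \emph{back}, and \emph{label} each of $h,l$ with a side containing it. To \emph{slide} $C$, we keep the two labelled sides on their lines and change $n_X(C)$ at unit speed for the other two sides, outwards on the front arc and inwards on the back arc. This preserves~\eqref{eq:rel}. When a side moving inwards reaches $h$ or $l$, that vertex is \emph{relabelled} with this side. The front cap only grows and the back cap only shrinks.

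A complete slide runs through all homothets with $h$ and $l$ on their boundary, as these correspond to the chords of $Q$ parallel to $hl$. It has three phases. First the front cap is a fixed triangle and $C$ shrinks about its corner. Then the labels are opposite sides. Finally the back cap is a fixed triangle and $C$ grows about its corner without bound. In particular, a triangular cap is contained in every homothet through $h$ and $l$.

The next definition describes the configurations that will turn out to be worst.

\begin{definition}\label{def:pattern}
A \emph{pattern} is a set of \emph{test pairs} $(p,q)$ with a cost $\Lambda(p,q)$, of one of two kinds.
\begin{itemize}
\item The \emph{wedge} at a corner $c$ of $Q$ has $p$ on one side incident to $c$, $q$ on the other, and $\Lambda(p,q)=|pc|+|cq|$.
\item The \emph{ladder} $(c_1,c_2,c_3,c_4)$ is defined for every numbering of the corners around $Q$ with $\angle c_1+\angle c_4\le\pi$. It has $p$ on the side $c_1c_2$, $q$ on the ray from $c_3$ through $c_4$, and
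\[
\Lambda(p,q)=\min\{|pc_1|+|c_1c_3|,\ |pc_2|+|c_2c_3|\}+|c_3q|.
\]
\end{itemize}
The \emph{reverse} of a pattern has the pairs $(q,p)$ with the same costs. For a segment $uv$, let $\lambda(uv)$ be the supremum of $\Lambda(p,q)/|pq|$ over all test pairs, of all patterns, with $pq$ parallel to $uv$.
\end{definition}

Patterns of homothets are defined in the same way. In each pattern, the test pairs form a convex set on which $\Lambda$ is concave. The vectors $q-p$ span the \emph{cone} of the pattern. For a ladder, this is the cone spanned by $c_3-c_1$ and $c_4-c_3$, which contains $c_3-c_2$ by convexity of $Q$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (0,-0.8)--(0.3,1.3)--(2.6,1.9)--(3.4,0)--cycle;
\draw[dashed] (0.114,0)--(3.4,0);
\node[below] at (0,-0.8) {$\SW$}; \node[above] at (0.2,1.3) {$\NW$};
\node[above] at (2.6,1.9) {$\NE$}; \node[right] at (3.4,0) {$\SE$};
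\node[left] at (0.15,0.35) {$W$}; \node[above] at (1.45,1.6) {$N$};
\node[right] at (3.0,1.0) {$E$}; \node[below] at (1.8,-0.4) {$S$};
\begin{scope}[xshift=6cm,yshift=-0.3cm]
\foreach \k in {0.6,1.2,1.8,2.4,3.0,3.6} \draw[gray!60] (\k,0)--({2.4+\k},1.6);
\draw[gray!60] (2.4,1.6)--(6,1.6);
\draw (0,0)--(0.5,1.1)--(2.4,1.6)--(2.9,0)--cycle;
\draw[very thick] (1.9,1.468)--(2.4,1.6)--(0,0)--(3.6,0);
\fill (1.9,1.468) circle (1.6pt) node[above] {$p$};
\fill (3.6,0) circle (1.6pt) node[below] {$q$};
\node[above] at (2.5,1.6) {$c_1$}; \node[above left] at (0.5,1.1) {$c_2$};
\node[below] at (0,0) {$c_3$}; \node[below] at (2.9,0) {$c_4$};
\end{scope}
\end{tikzpicture}
\caption{Left: the sides and corners, positioned as in~\eqref{eq:norm}. Right: a test pair of a ladder, with the rungs used in Lemma~\ref{lem:lower} in grey.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:single}
Suppose that $\angle\SW+\angle\SE\le\pi$, and let $p\in W$ and $q\in E$. The shorter arc between $p$ and $q$ has length at most $\max\{\Lambda(p,q),\Lambda'(q,p)\}$, where $\Lambda$ and $\Lambda'$ are the costs of the ladders $(\SW,\NW,\NE,\SE)$ and $(\SE,\NE,\NW,\SW)$.
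\end{lemma}
\begin{proof}
If the minimum in either cost is attained by its second term, that cost equals the length of the arc containing $N$. Otherwise the two costs add up to $|W|+|E|$ plus the lengths of both diagonals. The diagonals together are at least as long as $N$ and $S$, so this sum is at least the perimeter.
\end{proof}

\section{Bounding the Spanning Ratio}

Let $u$ and $v$ be vertices that see each other, and let $\lambda=\lambda(uv)$. We first prove that $d(u,v)\le\lambda|uv|$. We then give a matching lower bound and evaluate it.

\subsection{Arcs and constraints}

Without constraints, two vertices on the boundary of an empty homothet are adjacent, so their distance is at most the length of either arc. This subsection shows how much of that remains true with constraints.

A homothet $C$ is \emph{clear} from an interior point $\gamma$, lying on no constraint, if $\gamma$ sees no vertex in the interior of $C$. Now let $p$ and $q$ be vertices on the boundary of $C$ that see each other. A cap at $pq$ is \emph{free} if no vertex in its interior is visible from an interior point of $pq$. An \emph{apex} is a vertex $z$ such that the interior of the triangle $pqz$ meets no vertex and no constraint.

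A cap is free if and only if it has no apex in its interior. Indeed, if $z$ is visible from an interior point of $pq$, move a point $z'$ from there to $z$; the first vertex touched by the triangle $pqz'$ is an apex. Moreover, \emph{if both caps are free, then $pq$ is an edge}. For if a vertex $z$ inside $C$ sees $p$ and $q$, then triangulating $pqz$, with the vertices and constraints it contains, produces an apex.

\begin{lemma}\label{lem:cell}
Let $C$ be clear from $\gamma$, and let $\Omega$ be the part of $C$ that $\gamma$ sees. Then $\Omega$ is convex, and every interior point of $\Omega$ sees the same part of $C$. If $p,q\in\Omega$ are vertices, then either $pq$ is an edge, or it is a constraint for which the cap containing $\gamma$ is free and the other cap is not.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ sees a point of a constraint in the interior of $C$, and move this point along the constraint. Constraints do not cross, so the point can only disappear behind a vertex that $\gamma$ sees. No such vertex lies in the interior of $C$. Hence the constraint runs all the way across $C$, and $\Omega$ is obtained by cutting $C$ along such constraints. This proves the first two claims.

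If $pq$ is not a constraint, its interior lies in the interior of $\Omega$, so both caps are free. If it is a constraint, it is a side of $\Omega$, so the cap containing $\gamma$ is free.
\end{proof}

The recursion in the next proof is modelled on that of Keil and Gutwin~\cite{KG}.

\begin{lemma}\label{lem:arc}
If $pq$ is a constraint and $F$ is a cap at $pq$ that is not free, then $d(p,q)\le\arc(F)$.
\end{lemma}
\begin{proof}
Let $C$ be the homothet and $F'$ its other cap. Suppose first that $F$ is a triangle. We prove the bound under the stated hypothesis, and also under the alternative hypothesis that $p$ sees $q$ and $F'$ is free. We use induction on the number of vertices inside $F$.

If both caps are free, $pq$ is an edge. Otherwise $F$ contains an apex $z$. Shrink $C$ about $p$ until $z$ is on its boundary. The new homothet has a triangular cap $F_p\subset F$ at $pz$, whose arc has sides parallel to those of the arc of $F$. Its other cap lies in the union of the triangle $pqz$ and $F'$. That cap is free, because a line of sight from $pz$ into $F'$ crosses $pq$, and either $pq$ is a constraint or $F'$ is free. By induction, $d(p,z)\le\arc(F_p)$. Shrinking about $q$ gives $d(z,q)\le\arc(F_q)$ in the same way, and $\arc(F_p)+\arc(F_q)=\arc(F)$.

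For general $F$ we use a second induction on the number of vertices inside $F$. Slide $C$ with $F$ as the back cap. The caps are convex and nested, so the arc does not get longer. If $F$ becomes a triangle while it is not free, we are done. Otherwise, at the first moment when $F$ is free, a formerly interior apex $z$ lies on its arc. A generic point of the triangle $pqz$ close to $pq$ sees $p,q,z$, and $C$ is clear from this point. By Lemma~\ref{lem:cell} and induction, $d(p,z)$ and $d(z,q)$ are bounded by the two parts into which $z$ divides the arc.
\end{proof}

\begin{lemma}\label{lem:constraint}
If $uv$ is a constraint, then $d(u,v)\le\lambda|uv|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arc}, $d(u,v)$ is at most the longer arc of any homothet through $u$ and $v$. Consider the middle phase of a slide. The front cap is a triangle at its start and the back cap is a triangle at its end. The arc of a triangular cap has length at most $\lambda|uv|$, by the definition of wedges. So we are done if the front arc is the longer one at the start, or the back arc is the longer one at the end. Otherwise the arcs are equally long at some moment, and Lemma~\ref{lem:single} applies with a suitable naming of the sides.
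\end{proof}

\subsection{The sweep}

From now on $uv$ is neither an edge nor a constraint. A longest chord of $Q$ parallel to $uv$ can be chosen to join a corner to an interior point of a side, with the corner farthest from the line of that side. Call them $\SE$ and $W$. After exchanging $u$ and $v$ and reflecting if necessary, we may assume that $u$ is the origin, $v$ is on the positive $x$-axis, $\SE$ is the right end of the chord, and
\begin{equation}\label{eq:norm}
y_{\SW}<y_{\SE}<\min\{y_{\NW},y_{\NE}\},\qquad \angle\SW+\angle\SE\le\pi .
\end{equation}
We say that $N$ \emph{rises} if $y_{\NW}<y_{\NE}$, and that it \emph{falls} otherwise.

As in~\cite{BCN}, we add four distant vertices in general position. For each corner of $Q$, we place one inside every translate of that corner's cone whose apex is on $uv$, at distance more than $\lambda|uv|$ from $u$. We regard these vertices as visible from everywhere and join them to all other vertices. A path from $u$ of length at most $\lambda|uv|$ cannot use them, so it suffices to prove the bound in the enlarged graph.

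We move a homothet $C$ from $u$ to $v$, keeping it clear from a point $\gamma$ of $uv$. Initially $\gamma$ is very close to $u$, and $C$ is a small homothet with $u$ on its boundary and $\gamma$ inside. We enlarge it about $u$ until it meets a vertex visible from $\gamma$. We then slide it through $u$ and this vertex, with $\gamma$ in the front cap. Each time the front arc meets another visible vertex on the same side of the axis, that vertex replaces the previous one. The direction from $u$ to the current vertex turns towards $v$, and $v$ itself is not met, by Lemma~\ref{lem:cell}. So eventually $C$ has on its boundary $u$, a vertex $h$ above the axis, and a vertex $l$ below it. These form the \emph{first triangle}.

We call $h$ and $l$ the upper and lower \emph{markers}, and repeat the following step. Let $\gamma$ be the point where $hl$ crosses $uv$. Slide $C$ through $h$ and $l$, with the front arc running clockwise from $h$ to $l$, until a vertex $q$ visible from $\gamma$ \emph{arrives} on the front arc. The distant vertices guarantee that this happens. If $q=v$, we stop. Otherwise $q$ replaces the marker on its side of the axis.

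Since $v$ is visible from $\gamma$, it is never inside $C$. Hence the new segment $hl$ crosses $uv$ closer to $v$, and the sweep terminates. By Lemma~\ref{lem:cell}, $C$ is also clear from the new point $\gamma$, which still sees both markers.

A \emph{stage} is a period, possibly of length zero, with fixed markers and labels. Its \emph{type} is the pair consisting of the labels of $h$ and $l$. Stages are separated by \emph{transitions}, which are relabellings or arrivals. We count the first triangle as a transition at which $h$ and $l$ both arrive. The \emph{current} vertices at a transition are the markers before and after it, together with $u$ at the first transition and $v$ at the last. Lemmas~\ref{lem:cell} and~\ref{lem:arc} give two properties.
\begin{enumerate}
\item[(P1)] In every stage $d(h,l)=|hl|$, since a segment crossing $uv$ is not a constraint.
\item[(P2)] The distance between two current vertices is at most the length of either arc between them.
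\end{enumerate}
For (P2) at an arrival, the lemmas give the bound for the arc that avoids the third vertex. The bound for the other arc follows by passing through that vertex.

Since $h$ is higher than $l$, the types $(S,N)$ and $(S,E)$ are ruled out by~\eqref{eq:norm}. Type $(E,N)$ occurs only if $N$ rises, and type $(W,N)$ only if $N$ falls. Table~\ref{tab:trans} lists the transitions that remain. We call the five types in its left half \emph{eastward}. In an eastward stage, $n_E(C)$ does not decrease and $n_W(C)$ does not increase.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll@{\qquad}lll}
\toprule
type & relabelling & arrival & type & relabelling & arrival\\
\midrule
$WS$ & -- & $NS,ES,WN,WE$ & $WE$ & $WS$ & $NE,WN$\\
$NW$ & -- & $EW,SW,NE,NS$ & $WN$ & $WE$ & --\\
$NS$ & $WS,NW$ & $ES,NE$ & $EW$ & $NW,EN$ & $SW,ES$\\
$ES$ & $NS,EW$ & -- & $EN$ & -- & $ES,EW$\\
$NE$ & $WE,NS$ & -- & $SW$ & $EW$ & --\\
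\bottomrule
\end{tabular}
\caption{The types that can follow each type. Here $XY$ stands for $(X,Y)$.}
\label{tab:trans}
\end{table}

The segment $uv$ enters $C$ at $u$. So either $u$ lies on $W$ and the first stage is eastward, or $N$ rises, $u$ lies on $N$, and the first stage has type $(E,S)$ or $(E,W)$. The segment leaves $C$ at $v$, so $v$ arrives on $N$, $E$ or $S$.

\subsection{Eastward runs}

A \emph{run} is a sequence of consecutive stages, from one transition to another. It may be empty. Our first lemma on runs says that an eastward run is no worse than a single empty homothet.

\begin{lemma}\label{lem:east}
Consider a run of eastward stages. Let $p$ be current at its beginning and lie on $W$, and let $q$ be current at its end and lie on $E$. There is a homothet $C'$, with $p$ on its side $W$ and $q$ on its side $E$, such that $d(p,q)$ is at most the length of either arc of $C'$ between $p$ and $q$.
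\end{lemma}
\begin{proof}
Let $C_0$ and $C_1$ be the homothets at the beginning and the end of the run. The \emph{upper walk} goes from $p$ through the upper markers of the run to $q$, following a clockwise arc at each transition. The \emph{lower walk} goes through the lower markers along counterclockwise arcs. By (P2), both have length at least $d(p,q)$. The upper walk uses only the directions $\Wu,\Nr,\Ed$, and the lower walk only $\Wd,\Sr,\Eu$.

Let $\alpha$ be the total increase of $n_N$ on the $\Wu$ pieces of the upper walk. An upper marker other than $p$ receives the label $W$ at the corner $\NW$ and keeps it for one stage, of type $(W,S)$. The $\Wu$ piece leaving this marker therefore increases $n_N$ by the amount that $n_N(C)$ grew in that stage. The piece leaving $p$ has the additional increase $n_N(C_0)-n_N(p)$. Define $\beta$ in the same way from $n_S$ and the $\Wd$ pieces of the lower walk. Then
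\begin{align*}
\alpha&=n_N(C_0)-n_N(p)+\text{growth of $n_N(C)$ in stages of type $(W,S)$},\\
\beta&=n_S(C_0)-n_S(p)+\text{growth of $n_S(C)$ in stages of type $(N,W)$}.
\end{align*}
By~\eqref{eq:rel}, each growth equals the growth of $n_E(C)$ in the same stages. Also by~\eqref{eq:rel}, the remaining terms add up to $n_E(C_0)-n_E(p)$, because $n_W(C_0)=n_W(p)$. As $n_E(C)$ never decreases in the run, we get $\alpha+\beta\le n_E(q)-n_E(p)$.

Put $\alpha'=n_E(q)-n_E(p)-\beta\ge\alpha$, and define $C'$ by
\[
n_W(C')=n_W(p),\quad n_E(C')=n_E(q),\quad n_N(C')=n_N(p)+\alpha',\quad n_S(C')=n_S(p)+\beta .
\]
These values satisfy~\eqref{eq:rel}, and the four half-planes contain $p$ and $q$. For $q$ this holds because $n_W(C_1)\le n_W(C_0)$, only $\Wu$ pieces increase $n_N$ on the upper walk, and only $\Wd$ pieces increase $n_S$ on the lower walk. So $C'$ is a homothet with $p$ on $W$ and $q$ on $E$.

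The arc of $C'$ containing $S$ travels as far in direction $\Wd$ as the lower walk, and has the same endpoints. It therefore travels equally far in the other two directions, and has the same length. The arc containing $N$ travels at least as far in direction $\Wu$ as the upper walk. Comparing $n_N$ shows that the same holds for $\Ed$. These two excesses add up to a vector parallel to $N$, whose length is the difference in travel in direction $\Nr$. By the triangle inequality, this arc is at least as long as the upper walk.
\end{proof}

If the run ends in a stage of type $(E,W)$, we can also use the edge between the markers.

\begin{lemma}\label{lem:ladder}
Suppose that a run has only stages of types $(W,S),(N,W),(N,S),(E,S)$, and is followed by a stage of type $(E,W)$ with upper marker $q$. Let $p$ be current at the beginning of the run and lie on $W$. Then $(p,q)$ is a test pair of the ladder $(\SW,\NW,\NE,\SE)$ of some homothet, and $d(p,q)\le\Lambda(p,q)$.
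\end{lemma}
\begin{proof}
Take $C'$ from the previous proof. We write its corners with primes and those of $C_1$ without. No lower marker has the label $E$, so the lower walk reaches $\SE$ using only $\Wd$ and $\Sr$. Hence $n_S(C')=n_S(C_1)$, and $C'$ is an enlargement of $C_1$ about $\SE$.

The last vertex before $q$ on the lower walk is the lower marker $l$ of the $(E,W)$ stage. From $l$ the walk continues along $W$ to $\SW$, and its part from $p$ to $\SW$ has length $|p\,\SW'|+|\SW'\,\SW|$. By (P1), $d(l,q)\le|l\,\SW|+|\SW\,\NE|+|\NE\,q|$. Thus
\[
d(p,q)\le|p\,\SW'|+|\SW'\,\SW|+|\SW\,\NE|+|\NE\,q| .
\]
Apply the triangle inequality to the triangle $\SW,\NE,\SE$, scaled by the difference in size of $C'$ and $C_1$. This gives $|\SW'\,\SW|\le|\SW'\,\NE'|-|\SW\,\NE|+|\NE'\,\NE|$, and therefore
\[
d(p,q)\le|p\,\SW'|+|\SW'\,\NE'|+|\NE'\,q| .
\]
The arc of $C'$ containing $N$ gives the other term in the definition of $\Lambda$.
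\end{proof}

These two proofs use only (P1), (P2) and the rules for sliding, relabelling and arrival. They do not use the position of $uv$. The rules are unchanged if we rename the sides in another cyclic order or reverse time, so Lemma~\ref{lem:ladder} also holds in the resulting symmetric forms.

\subsection{Linear bounds along the sweep}

A linear function $\ell$ \emph{pays for} a vector $e$ if $\ell(e)\ge|e|$. The vectors it pays for form a convex cone. It pays for a pattern if $\ell(q-p)\ge\Lambda(p,q)$ for every test pair; it then pays for every vector in the cone of the pattern. We distinguish three cases.
\begin{itemize}
\item \emph{Case 1:} $N$ falls.
\item \emph{Case 2:} $N$ rises and $\angle\NE+\angle\SE\le\pi$.
\item \emph{Case 3:} $N$ rises and $\angle\NE+\angle\SE>\pi$. Here $\angle\SW+\angle\NW<\pi$, and $\Nr$ lies between the positive $x$-axis and $\Sr$.
\end{itemize}

\begin{lemma}\label{lem:functions}
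There are numbers $\mu_1\ge\mu_2\ge\mu_3$, and in Case~3 a number $\mu_4\le\mu_3$, such that the functions $\ell_i(x,y)=\lambda x+\mu_iy$ pay for the following patterns and vectors.
\begin{center}\small
\begin{tabular}{lll}
\toprule
 & pattern & vectors\\
\midrule
$\ell_1$ & reverse of ladder $(\SE,\NE,\NW,\SW)$ & $\Wu$, $\Nr$, all vectors from $W$ to $E$\\
$\ell_2$ & ladder $(\SW,\NW,\NE,\SE)$ & $\Nr$, $\Ed$, $\Sr$\\
$\ell_3$, Cases 1, 3 & wedge at $\SW$, from $W$ to $S$ & $\Wd$, $\Sr$, and $\Nr$ in Case 3\\
$\ell_3$, Case 2 & ladder $(\NE,\NW,\SW,\SE)$ & $\Wd$, $\Sr$\\
$\ell_4$, Case 3 & reverse of ladder $(\SW,\SE,\NE,\NW)$ & $\Nr$, $\Ed$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
The cone of each listed pattern contains $(1,0)$ in its interior. To see this, take a horizontal chord of $Q$ and write it as a positive combination of the two vectors spanning the cone. In the first four rows, use the chord ending at $\SE$ and starting on $W$ or on the diagonal from $\SW$ to $\NE$. In the last row, use the chord from $\NW$ to that diagonal. The listed vectors lie in these cones, so it suffices to pay for the patterns.

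Fix a pattern. A test pair imposes a lower bound on $\mu_i$ if $q$ is higher than $p$, and an upper bound if $q$ is lower. If $q-p$ is horizontal, it points right, and the required inequality holds by the definition of $\lambda$. Suppose that a lower bound exceeded an upper bound. Then a convex combination of the two pairs would be a horizontal test pair, and concavity of $\Lambda$ would give $\Lambda(p,q)>\lambda|pq|$ for it. This is impossible, so a suitable $\mu_i$ exists.

We now put the $\mu_i$ in order, using that a decrease of $\mu_i$ increases $\ell_i$ on downward vectors. If $\mu_2>\mu_1$, then $\ell_1$ pays for $\Ed$ as well as for $\Wu$ and $\Nr$. It therefore pays for the pattern of $\ell_2$, and we replace $\mu_2$ by $\mu_1$. Next, suppose that $\mu_3>\mu_2$. Each test pair of the pattern of $\ell_3$ splits, together with its cost, into a downward pair and a piece in direction $\Sr$. So $\ell_2$ pays for this pattern, and we replace $\mu_3$ by $\mu_2$. If $\mu_4>\mu_3$, we argue in the same way with $\Nr$ in place of $\Sr$.
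\end{proof}

Applying Lemma~\ref{lem:ladder} to the four ladders above gives the following statements. The last three are obtained by renaming $(W,N,E,S)$ as $(E,N,W,S)$, $(N,W,S,E)$ and $(S,E,N,W)$, respectively. Time is reversed for (L1) and (L4), and the markers are exchanged for (L3). In each statement, $p$ is current at the beginning of a run and $q$ at its end.
\begin{enumerate}
\item[(L2)] If the run has types among $(W,S),(N,W),(N,S),(E,S)$, $p$ lies on $W$, and $q$ is the upper marker of a following $(E,W)$ stage, then $d(p,q)\le\ell_2(q-p)$.
\item[(L1)] If the run has types among $(E,S),(N,E),(N,S),(W,S)$, $q$ lies on $E$, and $p$ is the upper marker of a preceding $(W,E)$ stage, then $d(p,q)\le\ell_1(q-p)$.
\item[(L3)] In Case 2, if the run has types among $(E,N),(N,W),(E,W),(E,S)$, $p$ lies on $N$, and $q$ is the lower marker of a following $(N,S)$ stage, then $d(p,q)\le\ell_3(q-p)$.
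\item[(L4)] In Case 3, if the run has types among $(S,W),(E,S),(E,W),(N,W)$, $q$ lies on $S$, and $p$ is the upper marker of a preceding $(N,S)$ stage, then $d(p,q)\le\ell_4(q-p)$.
\end{enumerate}

\begin{definition}
A vertex $p$ is \emph{$i$-good} if $d(u,p)\le\ell_i(p)$.
\end{definition}

The vertex $u$ is $i$-good for every $i$. An $i$-good vertex on or above the axis is $j$-good for $j\le i$, and an $i$-good vertex on or below the axis is $j$-good for $j\ge i$. By (P2), being $i$-good passes from one current vertex to another along any arc whose directions $\ell_i$ pays for.

\begin{lemma}\label{lem:good}
The following hold throughout the sweep.
\begin{enumerate}
\item[(a)] Every vertex that arrives on $N$ is $1$-good.
\item[(b)] Every vertex that arrives on $E$ is $1$-good or $2$-good.
\item[(c)] In a stage of type $(E,W)$ or $(E,N)$, the upper marker is $2$-good.
\item[(d)] Every vertex that arrives on $S$ and is not below the axis is $3$-good.
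\end{enumerate}
\end{lemma}
\begin{proof}
We use induction along the sweep. Upper markers arrive on $N$, $E$ or $S$, so all earlier upper markers are $1$-good. In an earlier stage of type $(W,E)$, the lower marker is then $1$-good too, by (P1) and because $\ell_1$ pays for vectors from $W$ to $E$. Every earlier lower marker that arrived on $N$ or $E$ is $2$-good. This includes every lower marker with label $E$.

\emph{Property (a).} The vertex is reached along $\Wu,\Nr$ from an upper marker with label $W$, or from $u$. Hence it is $1$-good.

\medskip
For (b) and (c), we look back over the maximal run $\mathcal R$ of eastward stages that ends at the present transition. Whenever we do so, Table~\ref{tab:trans} leaves three possibilities.
\begin{enumerate}
\item[(i)] $\mathcal R$ begins at the first triangle, and $u$ lies on $W$.
\item[(ii)] $\mathcal R$ begins at the first triangle and $u$ lies on $N$, or $\mathcal R$ follows a stage of type $(E,W)$ or $(E,N)$.
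\item[(iii)] $\mathcal R$ follows a stage of type $(W,E)$.
\end{enumerate}
Call a vertex an \emph{anchor} if it is $1$-good and $2$-good, and is current and on $W$ at some transition of $\mathcal R$. In situation (i), $u$ is an anchor.

In situation (ii), we start with a $2$-good vertex on $N$ or $E$, namely $u$ or the upper marker. Until the upper marker receives the label $W$, each new upper marker of $\mathcal R$ is reached along $\Nr,\Ed$, and so is $2$-good. If it does receive the label $W$, it is an anchor. If it does not, then the last upper marker, and any vertex arriving on $E$ at the end of $\mathcal R$, are $2$-good.

\emph{Property (b).} Let $q$ arrive on $E$. This happens in the first triangle or at the end of an eastward stage, so $\mathcal R$ is as above. If there is an anchor $p$, then Lemmas~\ref{lem:east} and~\ref{lem:single} give
\[
d(p,q)\le\max\{\ell_1(q-p),\ell_2(q-p)\},
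\]
so $q$ is $1$-good or $2$-good. This settles (i) and (ii).

In situation (iii), both markers of the preceding $(W,E)$ stage are $1$-good. As long as no lower marker of $\mathcal R$ has had the label $W$, (L1) shows that every vertex arriving on $E$ is $1$-good. Either this covers $q$, or some lower marker receives the label $W$. The first one to do so is the lower marker of the $(W,E)$ stage, or it arrived on $E$ during $\mathcal R$. It is therefore $1$-good, and hence an anchor.

\emph{Property (c).} A stage of type $(E,N)$ follows one of type $(E,W)$ with the same upper marker, so consider a stage of type $(E,W)$. If it follows a stage of type $(E,N)$ or $(S,W)$, the upper marker is unchanged, and we use (c) or (d). Otherwise it follows a run $\mathcal R$ as above.

Suppose that we are in situation (iii), or that $\mathcal R$ contains a stage of type $(N,E)$. Let $p$ be the most recent lower marker to have had the label $E$. It is $2$-good, and it was next relabelled $S$. It was not replaced while it had the label $S$, since that would have led to type $(N,E)$, $(W,E)$ or $(W,N)$. So $p$ receives the label $W$, at the latest when the present stage begins. We apply (L2) to the part of $\mathcal R$ after that moment.

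Otherwise we are in situation (i) or (ii), and $\mathcal R$ has no stage of type $(N,E)$. If there is an anchor, we apply (L2) to it. If not, we have already seen that the upper marker is $2$-good.

\emph{Property (d).} Let $q$ arrive on $S$, on or above the axis. This ends a stage of type $(N,W)$ or $(E,W)$. If the lower marker of that stage is $3$-good, then so is $q$, which is reached along $\Wd,\Sr$.

A new lower marker that arrives on $N$ or $E$ is $3$-good. So is one that arrives on $S$ from a $3$-good vertex on $W$. Hence the lower marker can fail to be $3$-good only after a stage of type $(E,N)$, or when $u$ lies on $N$. Neither happens in Case~1, which is therefore complete.

For the other cases we need one observation.
\begin{enumerate}
\item[$(*)$] Suppose that at some moment $u$ or the lower marker lies on $N$, and that from then on only the types $(E,N),(E,W),(N,W),(E,S),(S,W)$ occur. Then all of $S$ stays strictly below the axis.
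\end{enumerate}
Indeed, by~\eqref{eq:norm}, $\SE$ is the highest point of $S$ and starts below the axis. In the five types, it moves in direction $\Ed$, in direction $\Ed$, in direction $\SE-\NW$, not at all, and towards $\SW$, respectively. So it never rises.

In both remaining cases we define certain runs, called \emph{detours}, and show that the lower marker is $3$-good outside them. A detour begins at the first triangle if $u$ lies on $N$, and with each stage of type $(E,N)$ that is not already in a detour. Let $p$ be $u$ or the lower marker of that stage, respectively. Then $p$ lies on $N$ and is $3$-good.

\emph{Case 2.} A detour lasts as long as the types are $(E,N),(E,W),(N,W)$ or $(E,S)$. By $(*)$, $q$ does not arrive at the end of a stage of a detour. By $(*)$ and Table~\ref{tab:trans}, the stage after a detour has type $(N,E)$ or $(N,S)$. Its lower marker is $3$-good, by (b) in the first situation and by (L3) applied to $p$ in the second. Thus the lower marker is $3$-good outside detours, and $q$ is $3$-good.

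\emph{Case 3.} A detour lasts until the upper marker receives the label $W$. We claim that the upper markers of a detour, and $q$ if it arrives during one, are $4$-good. The vertex $p$ is $4$-good, and the first upper marker is reached from it along $\Nr,\Ed$. A later upper marker that arrives on $E$ is reached from its predecessor along the same directions.

For an arrival on $S$, on or above the axis, look back over the maximal run with types among $(S,W),(E,S),(E,W),(N,W)$. By $(*)$, this run neither begins at the first triangle nor follows a stage of type $(E,N)$. So it follows another stage of the detour, whose type is $(N,S)$ by Table~\ref{tab:trans}. The upper marker of that stage is $4$-good, and (L4) proves the claim.

The stage after a detour has type $(W,E)$ or $(W,S)$. In the first situation its lower marker is $1$-good. In the second, it is reached from the $4$-good upper marker along $\Wd,\Sr$. Either way it is $3$-good, so the lower marker is $3$-good outside detours. Therefore $q$ is $3$-good, whether or not it arrives during a detour.
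\end{proof}

\begin{theorem}\label{thm:direction}
Any two vertices $u,v$ that see each other satisfy $d(u,v)\le\lambda(uv)\,|uv|$.
\end{theorem}
\begin{proof}
This is clear if $uv$ is an edge, and it is Lemma~\ref{lem:constraint} if $uv$ is a constraint. Otherwise $v$ arrives on $N$, $E$ or $S$. By Lemma~\ref{lem:good} it is $i$-good for some $i$, and $\ell_i(v)=\lambda|uv|$.
\end{proof}

\subsection{The tight bound}

We next show that Theorem~\ref{thm:direction} is sharp in every direction. The wedge example is essentially that of~\cite{BCS}, and the two parallel rows of points come from~\cite{BGHP,BCR}. We attach a piece of the boundary of $Q$ to one end of the rows, in the spirit of the construction for disks in~\cite{BDLSV}.

\begin{lemma}\label{lem:lower}
For every test pair $(p,q)$ and every $\varepsilon>0$, there is a point set in general position, without constraints, that has vertices $u$ and $v$ within distance $\varepsilon$ of $p$ and $q$ with $d(u,v)\ge\Lambda(p,q)-\varepsilon$.
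\end{lemma}
\begin{proof}
For the wedge at $c$, take $p$, $q$ and a point inside the triangle $pcq$ close to $c$. Every homothet through $p$ and $q$ contains this triangle, so $pq$ is not an edge.

For the ladder $(c_1,c_2,c_3,c_4)$, we may assume by continuity that $p$ is interior to its side and that $q\neq c_3$. Since $\angle c_1+\angle c_4\le\pi$, there is a unit vector $e$, as close as we like to the direction of $c_4-c_3$, such that the lines through $c_1$ and $c_3$ in direction $e$ touch $Q$ only in these corners. For large $n$, put $\eta=|c_3q|/n$ and
\[
a_i=c_1+i\eta e,\qquad b_i=c_3+i\eta e\qquad(0\le i\le n),\qquad v=b_n .
\]
Enlarge $Q$ slightly about $c_3$, and let $u$ and $c_2'$ be the images of $p$ and $c_2$. Add one more vertex $o$ inside the triangle $uc_2'c_3$, close to $c_2'$. Both $u$ and $o$ lie strictly between the two rows and beyond the line $c_1c_2$.

The homothet $Q+i\eta e$ contains $a_i$, $b_i$ and no other vertex, so each rung $a_ib_i$ is an edge. The segment $ub_0$ is not an edge, because $o$ lies inside a triangular cap at $ub_0$. Both facts survive a small perturbation into general position. For the rungs, this is because $c_1c_3$ is the unique longest chord of $Q$ in its direction, so the longest chords in nearby directions are close to it.

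No edge crosses a rung, by planarity. Hence $u$ and $o$ are not adjacent to any $a_i$ or $b_i$ with $i\ge1$, and $a_ib_j$ can be an edge only if $|i-j|\le1$. Consider the first vertex $b_j$ on a path from $u$ to $v$. If it is entered from $o$, then $j=0$, and the path has length at least $|uo|+|ob_0|+n\eta$. Otherwise the path visits $a_0$ and later enters $b_j$ from some $a_i$ with $|i-j|\le1$. Its length is then at least
\[
|ua_0|+i\eta+(|c_1c_3|-\eta)+(n-j)\eta\ \ge\ |ua_0|+|c_1c_3|+n\eta-2\eta .
\]
Up to arbitrarily small errors, these are the two terms in $\Lambda(p,q)$.
\end{proof}

It remains to maximize over all test pairs.

\begin{theorem}\label{thm:main}
Let $Q$ be a convex quadrilateral with smallest angle $\theta$. Let $K$ be the maximum of $\cot(\theta/2)$ and of the values~\eqref{eq:kappa}, taken over all numberings of the corners with $\angle c_1+\angle c_4\le\pi$. The supremum of the spanning ratios of the Delaunay graphs defined by $Q$ is $\sqrt{1+K^2}$, both with and without constraints.
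\end{theorem}
\begin{proof}
By Theorem~\ref{thm:direction} and Lemma~\ref{lem:lower}, the supremum equals that of $\Lambda(p,q)/|pq|$ over all test pairs. In a triangle with angle $\omega$, the two adjacent sides together are at most $1/\sin(\omega/2)$ times the third, with equality if they are equal. So the wedges give exactly $1/\sin(\theta/2)=\sqrt{1+\cot^2(\theta/2)}$.

For a ladder, place $c_3$ at the origin, $c_4$ on the positive $x$-axis, and $Q$ above the axis. Then $c_1=D(\cos\varphi,\sin\varphi)$. The point
\[
m=c_1-t(\cos\delta,\sin\delta)
\]
lies on $c_1c_2$, and for $p=m$ both terms of the minimum in $\Lambda$ equal $D+t$. Consider the function $\ell(x,y)=x-\kappa y$. The definition of $\kappa$ says that $\ell(c_3-m)=D+t$. The function pays for $c_4-c_3$ with equality. It pays for $c_3-c_1$ because $\kappa\ge\cot(\varphi/2)$, and hence it pays for $c_3-c_2$. As $\Lambda$ is affine in $q$, and affine in $p$ on each of $c_1m$ and $mc_2$, every test pair satisfies
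\[
\Lambda(p,q)\le\ell(q-p)\le\sqrt{1+\kappa^2}\,|pq| .
\]

Let $q^*=(x^*,0)$ be the point where the ray from $m$ in direction $(1,-\kappa)$ meets the axis. Then $\sqrt{1+\kappa^2}\,|mq^*|=\ell(q^*-m)=D+t+x^*$. If $x^*\ge0$, this is $\Lambda(m,q^*)$, so the bound is attained. If $x^*<0$, then
\[
\sqrt{1+\kappa^2}\,|mq^*|=|mc_2|+|c_2c_3|-|c_3q^*|\le|mc_2|+|c_2q^*|\le\frac{|mq^*|}{\sin(\omega/2)},
\]
where $\omega=\angle mc_2q^*$. As a point runs along the negative $x$-axis, the ray from $c_2$ to it turns away from $c_2c_1$, through angles from $\angle c_2$ to $\angle c_2+\angle c_3=\pi+\delta$. Hence $\omega\ge\min\{\angle c_2,\pi-\delta\}\ge\theta$. In this case $\sqrt{1+\kappa^2}$ does not exceed the value given by the wedges, so including $\kappa$ does not change the maximum.
\end{proof}

For a parallelogram, $\delta=0$ and $\kappa=\cot(\varphi/2)$ in every numbering. For a rectangle this gives $K=A+\sqrt{A^2+1}$, and hence the value conjectured in~\cite{BCR}.

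\begin{corollary}
The worst-case spanning ratio of constrained Delaunay graphs defined by a rectangle of aspect ratio $A$ is $\sqrt2\sqrt{1+A^2+A\sqrt{A^2+1}}$.
\end{corollary}

To see that the terms containing $t$ matter, take the isosceles trapezoid with parallel sides $17$ and $3$ and legs $25$. The maximum is attained when $c_4c_1$ is the long base. There $D=26$, $t=1$, $\cos\varphi=253/325$ and $\cos\delta=527/625$, so $K=1611/548$. The spanning ratio is about $3.105$, whereas $1/\sin(\varphi/2)=\sqrt{325}/6\approx3.005$.

\section{Conclusion}

We have determined the spanning ratio of the Delaunay graph of every convex quadrilateral, in each direction and with or without constraints. The worst case is always one of two configurations: a single corner, or a ladder along a diagonal with a piece of the boundary attached to one end.

We do not obtain a formula for polygons with five or more sides. Lemma~\ref{lem:east} rests on the fact that the four sides of a quadrilateral satisfy only the single relation~\eqref{eq:rel}, and we do not know which patterns replace wedges and ladders when there are more sides. Our paths are also found by looking back along the sweep, so the best ratio achievable by local routing on these graphs remains open.

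\end{document}
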